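\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{conj}[lem]{Conjecture}
\newcommand{\Hc}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Mf}{\mathfrak M}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\big\langle #1\big\rangle}

\begin{document}

\title{Sharp negative moments of quadratic $L$--functions over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix an odd prime power $q$. We determine the order of magnitude of the average
of $|L(1/2+\beta+it,\chi_D)|^{-k}$ over monic square-free
$D\in\mathbb F_q[X]$ of degree $2g+1$, uniformly in $t$. The result holds for
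$\beta\gg1/g$ when $0<k\le1$, which is the whole range of the analogue of
Gonek's conjecture for shifts of at least the mean zero spacing, and for
$\beta\ge C_kg^{-1/k}/\log g$ when $k>1$. We obtain an asymptotic formula as
soon as $g\beta\to\infty$, a condition which cannot be dropped for $k<1$, and
upper bounds for all smaller shifts. Florea had earlier given polynomial upper
bounds for $\beta\gg g^{-1/k+\epsilon}$.
\end{abstract}

\maketitle

\section{Introduction}

For $k>0$, the mean value of $|\zeta(1/2+it)|^{k}$ over $[0,T]$ is expected to
have size $(\log T)^{k^2/4}$, with a leading constant predicted by Keating and
Snaith \cite{KS}. On the Riemann Hypothesis, Soundararajan \cite{S2} proved the
upper bound up to a factor $(\log T)^\epsilon$, and Harper \cite{Ha} removed
this factor. Negative powers are harder to control, since a rare cluster of
zeros can outweigh the rest of the average. For shifts of at least the mean
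zero spacing, Gonek \cite{Go} made the following prediction.

\begin{conj}[Gonek]
For fixed $k>0$ and $1/\log T\le\beta\le1$,
\[
\frac1T\int_1^T|\zeta(\tfrac12+\beta+it)|^{-k}\,dt\asymp\beta^{-k^2/4}.
\]
\end{conj}

Gonek proved the lower bound on the Riemann Hypothesis. Under the same
assumption, and improving on Bui and Florea \cite{BF}, Bui, Florea and Heycock
\cite{BFH} recently proved the upper bound for $k<1$, and for $k>1$ when
$\beta\ge C_k(\log T)^{-1/k}/\log\log T$. Their bound for $k=1$ is not of the
conjectured order.

We study the corresponding question for quadratic characters over function
fields. Fix an odd prime power $q$, and let $\langle\,\cdot\,\rangle$ denote the
average over the set $\Hc_{2g+1}$ of monic square-free $D\in\mathbb F_q[X]$ of
degree $2g+1$. Throughout, $g$ is large, $0<\beta\le1/2$, and constants may
depend on $q$ and $k$. For $s=1/2+\beta+it$ and $k_1,k_2\ge0$, the diagonal
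prediction for $\langle L(s,\chi_D)^{-k_1}L(\bar s,\chi_D)^{-k_2}\rangle$ is
\[
\G_{k_1,k_2}(s)=\prod_P\bigg(\frac1{|P|+1}+\frac{|P|}{2(|P|+1)}
\sum_\pm(1\pm|P|^{-s})^{k_1}(1\pm|P|^{-\bar s})^{k_2}\bigg).
\]
This is $\zeta_q(2s)^{\binom{k_1}2}\zeta_q(2\bar s)^{\binom{k_2}2}
\zeta_q(1+2\beta)^{k_1k_2}$ times an Euler product with factors
$1+O(|P|^{-2})$. In particular
\begin{equation}\label{size}
\G_{k/2,k/2}(s)\asymp\Mf_k(\beta,t):=
\beta^{-k^2/4}\big(\beta+|\sin(t\log q)|\big)^{k/2-k^2/4},
\end{equation}
and $\Mf_k(\beta,0)=\beta^{-k(k-1)/2}$.

Bui, Florea and Keating \cite{BFK} obtained upper bounds within a power of
$\log g$ of this prediction for $\beta\gg g^{-1/(2k)+\epsilon}$. Using the
quadratic large sieve, Florea \cite{F} extended the range to
$\beta\gg g^{-1/k+\epsilon}$, with the bound $g^{k(k+1)/2}(\log g)^{O(1)}$ for
$k\ge3/2$ and $g^{5k/4}(\log g)^{O(1)}$ for $k<3/2$. For smaller shifts
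$\beta=g^{-\alpha}$ with $\alpha$ bounded, her bound is
$q^{g(k\alpha-1+\epsilon)}$. She also gave an asymptotic formula with error
$g^{O(1)}q^{-(1-\epsilon)g\beta}$ when
$\beta\gg\max\{g^{-1/k+\epsilon},\log g/g\}$. For integral $k$ and large $q$,
Wang \cite{W} deduced from homological stability an asymptotic formula with a
power saving, but for shifts which do not tend to zero with $g$.

Our main result gives the exact order of magnitude.

\begin{thm}\label{order}
Let $k>0$. There is a constant $C_k$ with the following property. Suppose that
\begin{equation}\label{range}
k\le1\ \text{ and }\ \beta\gg\frac1g,\qquad\text{or}\qquad
k>1\ \text{ and }\ \beta\ge\frac{C_k}{g^{1/k}\log g}.
\end{equation}
Then, uniformly for $t\in\mathbb R$,
\[
\av{|L(\tfrac12+\beta+it,\chi_D)|^{-k}}\asymp\Mf_k(\beta,t).
\]
\end{thm}

The constant in $\beta\gg1/g$ is arbitrary, and the endpoint $k=1$ is included.
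For example, the average of $1/L(1/2+c/g,\chi_D)$ is bounded for each fixed
$c>0$. For smaller shifts we prove the following, with no restriction on
$\log(1/\beta)$.

\begin{thm}\label{small}
Let $k>0$. There are a constant $C$ and an integer
$m^*=g/\log_qg+O(g/\log^2g)$ such that, uniformly in $\beta$ and $t$, the
average of $|L(\tfrac12+\beta+it,\chi_D)|^{-k}$ is
\[
\ll\begin{cases}
\Mf_k(\frac1g,t)\exp\Big(C\big((g\beta)^k\log\frac1{g\beta}\big)^{-1/(1-k)}\Big)
&\text{if }k<1,\ g\beta\le\frac12,\\[4pt]
\Mf_1(\frac1g,t)\exp\exp\big(\frac C{g\beta}\big)
&\text{if }k=1,\ g\beta\le\frac12,\\[4pt]
\Big(C+\dfrac C{g(\beta\log g)^k}\Big)^{m^*}&\text{in all cases.}
\end{cases}
\]
\end{thm}

If $\beta=g^{-\alpha}\le g^{-1/k}/\log g$ with $\alpha$ bounded, the last bound
equals
\[
q^{g(k\alpha-1)}\exp\Big(-\frac g{\log_qg}\big(k\log\log g+O(1)\big)\Big),
\]
so the factor $q^{\epsilon g}$ in \cite{F} is replaced by a saving. In the range
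\eqref{range} we also have an asymptotic formula.

\begin{thm}\label{asymp}
Let $k_1,k_2\ge0$, $k=k_1+k_2>0$ and $\epsilon>0$. Assume \eqref{range}, where
$C_k$ may now depend on $\epsilon$. Then for $s=1/2+\beta+it$, uniformly in $t$,
\[
\av{L(s,\chi_D)^{-k_1}L(\bar s,\chi_D)^{-k_2}}
=\G_{k_1,k_2}(s)+O_\epsilon\big(\Mf_k(\beta,t)\,q^{-(2-\epsilon)g\beta}\big).
\]
\end{thm}

\begin{cor}\label{cor}
If $0<k\le1$ and $g\beta\to\infty$, then
$\langle|L(s,\chi_D)|^{-k}\rangle\sim\G_{k/2,k/2}(s)$. If $0<k<1$, this formula
is false at $s=1/2+c/g$ for every fixed $c$ outside a discrete subset of
$(0,\infty)$.
\end{cor}

Florea asked whether the range $\beta\gg\log g/g$ can be reached for every $k$.
For $k>2$, the classical curves $y^2=X^{q^j}-X$ rule this out. As we check in
section \ref{example}, for infinitely many $g$ the moment is larger than any
power of $g$ at $\beta=c_kg^{-2/k}/\log g$. The answer becomes positive once a
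very sparse set is discarded.

\begin{thm}\label{exceptional}
Let $k_1,k_2\ge0$, $k=k_1+k_2>1$ and $\beta\gg\log g/g$. There is a set
$\mathcal X\subset\Hc_{2g+1}$, of density at most
$\exp(-c(g\beta\log(g\beta))^{k/(k-1)})$ for a constant $c>0$, such that
uniformly in $t$
\[
\av{\one_{D\notin\mathcal X}\,L(s,\chi_D)^{-k_1}L(\bar s,\chi_D)^{-k_2}}
=\G_{k_1,k_2}(s)+O\big(\Mf_k(\beta,t)\,q^{-g\beta/3}\big).
\]
\end{thm}

Two limitations should be pointed out. First, we do not close the gap between
the exponents $1/k$ and $2/k$. In particular, the analogue of Gonek's conjecture
remains open for $1<k\le2$. Second, for $k<1$ the polynomial bound of \cite{F}
is stated also for $g^{-1/k+\epsilon}\ll\beta\ll1/g$, and Theorem \ref{small}
gives a polynomial bound in only a short part of that range. In the arXiv
version of \cite{F}, this case is deduced by H\"older's inequality from the
moment of order $3/2$, which is estimated only for $\beta\gg g^{-2/3+\epsilon}$.
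We have not been able to justify that step for smaller shifts. No result of
\cite{F} is used below.

Section \ref{background} contains standard facts and a form of Poisson
summation. The main lemmas are in section \ref{setup}, the upper bounds are
proved in section \ref{upper}, and the asymptotic formulas and the lower bound
in section \ref{final}. As in \cite{BFK,F,BF,BFH}, we majorize $-\log|L|$ by a
sum over primes, in the spirit of Carneiro and Chandee \cite{CC}, and use ideas
of \cite{S2,Ha,RS} to treat this sum. Our decomposition of the family is modelled
on the typical ordinates of Soundararajan \cite{S3}.

Two further ingredients are needed. The first is a Gaussian bound for the
$2s$-th moment of a sum over primes, valid up to the full length allowed by the
quadratic large sieve and with a loss of only $C^s$ (Lemmas \ref{high} and
\ref{weighted}). For $\zeta(s)$ such bounds come from the mean value theorem.
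Here there are off-diagonal main terms, and the loss $q^{Ag/(\log g)^{1/4}}$ in
the large sieve used in \cite{F} is too large. We argue instead by a descent on
the degree, inspired by Heath-Brown's proof of the large sieve \cite{HB}. The
second ingredient is a splitting of the Fej\'er kernel near the edge of its
Fourier support. It shows that $m$ zeros cluster at a given point with
probability at most $(C/(m\log m))^m$, and the factor $\log m$ is what settles
the case $k=1$.

\section{Background in function fields}\label{background}

We refer to \cite{Ro} for the facts recalled here. Put $n=2g+1$. Let $\M$ be the
set of monic polynomials, $\M_x$ those of degree $x$, and $\Hc_x$ the square-free
ones among them. We write $d(f)$ for the degree and $|f|=q^{d(f)}$, so that
$\zeta_q(s)=\sum_{f\in\M}|f|^{-s}=(1-q^{1-s})^{-1}$. The letter $P$ denotes a
monic irreducible polynomial. The number of $P$ of degree $j$ is at most $q^j/j$
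and equals $q^j/j+O(q^{j/2}/j)$. The letter $C$ denotes a constant which may
change from line to line.

Let $\chi_D(f)=(\frac Df)$ and $\Lc(u,\chi_D)=\sum_{f\in\M}\chi_D(f)u^{d(f)}$,
so that $L(s,\chi_D)=\Lc(q^{-s},\chi_D)$. Set
\[
r=q^{-\beta},\qquad\theta=t\log q.
\]
For $D\in\Hc_n$, Weil's theorem provides real angles
$\theta_1,\dots,\theta_{2g}$, symmetric under negation, with
$L(\frac12+\beta+it,\chi_D)=\prod_\nu(1-re^{i(\theta_\nu-\theta)})$. Powers of
$L$ are defined by the principal branch on each factor. For $j\ge1$ the explicit
formula reads
\begin{equation}\label{explicit}
\sum_\nu\cos j(\theta_\nu-\theta)
=-\frac{\cos j\theta}{q^{j/2}}\sum_{f\in\M_j}\Lambda(f)\chi_D(f).
\end{equation}
If $V\in\M$ is not a square and $d(V)\le n$, Weil's theorem and the trivial bound
give
\begin{equation}\label{weil}
\sum_{d(P)=j}\chi_V(P)\ll\frac{q^{j/2}}j\min\{q^{j/2},n\}.
\end{equation}

\begin{lem}\label{orth}
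For $f\in\M$ with $d(f)\le n$ and any $\eta>0$,
\[
\av{\chi_D(f)}=\one_{f=\square}\prod_{P\mid f}\frac{|P|}{|P|+1}
+O_\eta\big(q^{-(1/2-\eta)n}\big).
\]
\end{lem}

\begin{proof}
We extract the coefficient of $u^n$ from $\prod_P(1+(\frac Pf)u^{d(P)})$ on the
circle $|u|=q^{-(1+\eta)/2}$. If $f$ is not a square, the logarithm of this
series converges there and is $o(n)$, by \eqref{weil} and quadratic reciprocity.
If $f$ is a square, the series is
$\frac{1-qu^2}{1-qu}\prod_{P\mid f}(1+u^{d(P)})^{-1}$. This is $e^{o(n)}$ on the
circle, and the pole at $1/q$ gives the main term.
\end{proof}

For even $\ell$, the polynomial $E_\ell(y)=\sum_{i\le\ell}y^i/i!$ is positive on
$\mathbb R$, and
\begin{equation}\label{taylor}
e^y\le(1+e^{-\ell/2})E_\ell(y)\qquad(y\le\ell/e^2);
\end{equation}
see \cite[Lemma 1]{RS}.

We next put the Poisson summation formula for quadratic characters
(compare \cite{S1,F1}) in a form suited to high moments. Take a variable $\xi_P$
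for each prime, and define $\xi_f$ by complete multiplicativity. A polynomial
$\Phi=\sum a_f\xi_f$ has \emph{length} $\max\{d(f):a_f\ne0\}$, and we write
$\Phi(D)=\sum a_f\chi_D(f)$.

Given complex numbers $\alpha_P,\gamma_P$, there is a unique complex measure on
$\{0,\pm1\}$ of total mass $1$ whose first and second moments are $\alpha_P$ and
$\gamma_P$. Let $\E$ denote integration against the product of these measures.
It applies to any function of finitely many $\xi_P$, and
\begin{equation}\label{local}
\E\big[e^{y\xi_P+y'\xi_P^2}\big]
=1+\alpha_Pe^{y'}\sinh y+\gamma_P(e^{y'}\cosh y-1).
\end{equation}
Suppose that $\alpha_P,\gamma_P,y_P'\ll1$. Using Taylor's formula when
$|y_P|\le1$, and the bound $O(e^{|y_P|})$ otherwise, we get
\begin{equation}\label{product}
\Big|\E\Big[\exp\sum_P(y_P\xi_P+y'_P\xi_P^2)\Big]\Big|
\le\exp\Big(\Re\sum_P\alpha_Py_P+C\sum_P(|y_P|^2+|y_P'|)\Big).
\end{equation}
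Let $\E_0$ correspond to $\alpha_P=0$ and $\gamma_P=1-|P|^{-1}$. For $z\ne0$ and
square-free $V\in\M$, let $\E_{z,V}$ correspond to
\[
\alpha_P=\chi_V(P)\big(z^j-q^{-j}z^{-j}\big),\qquad
\gamma_P=\begin{cases}1-q^{-j}&\text{if }P\nmid V,\\
1-z^{2j}&\text{if }P\mid V,\end{cases}
\qquad j=d(P).
\]
Finally, put
\[
K_l(z)=\frac1{z-1}-\frac1{qz^2-1}\quad(l\text{ even}),\qquad
K_l(z)=-\frac{\sqrt q\,z}{qz^2-1}\quad(l\text{ odd}).
\]

\begin{lem}\label{poisson}
For a polynomial $\Phi$, an integer $x\ge0$ and any $\rho>1$,
\[
q^{-x}\sum_{D\in\M_x}\Phi(D)=\E_0[\Phi]+\sum_{x'\ge0}\sum_{V\in\Hc_{x'}}
\frac{q^{-(x+x')/2}}{2\pi i}\oint_{|z|=\rho}
K_{x+x'}(z)\,\E_{z,V}[\Phi]\,\frac{dz}{z^{x+x'+1}}.
\]
The integral vanishes unless $x+x'$ is less than the length of $\Phi$.
\end{lem}

\begin{proof}
We may take $\Phi=\xi_f$. Then $\E_{z,V}[\Phi]$ is a Laurent polynomial of degree
at most $d(f)$, and $K_l(z)\ll1/|z|$ at infinity. This proves the last assertion
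and allows us to take $\rho$ large.

Let $f_1$ and $f_2$ be the products of the primes dividing $f$ to odd and to
positive even order respectively, and let $\psi=(\frac\cdot{f_1})$. Put
$u=z/\sqrt q$ and $v=1/(z\sqrt q)$. The functional equation of
$\Lc(u,\psi)=\sum_{D\in\M}\psi(D)u^{d(D)}$ is
\[
\Lc(u,\psi)=z^{d(f_1)}\kappa_\pm(z)\Lc(v,\psi),\qquad
\kappa_-(z)=\frac1z,\quad\kappa_+(z)=\frac{1-u}{z^2(1-v)},
\]
where $\pm$ is the sign of $(-1)^{d(f)}$. It also holds for $f_1=1$, when
$\Lc(u,\psi)=(1-qu)^{-1}$. With $j=d(P)$ and $|v|<1/q$, we have
\[
\Lc(v,\psi)=\frac1{1-z^{-2}}\prod_{P\mid f_1}(1-v^{2j})\prod_P(1+\psi(P)v^j).
\]
For $P\mid f_2$ we also have
$(1+\psi(P)v^j)(1-\psi(P)u^j)=1-q^{-j}+\psi(P)v^j(1-z^{2j})$. Hence the rational
function
$\sum_D\chi_D(f)u^{d(D)}=\Lc(u,\psi)\prod_{P\mid f_2}(1-\psi(P)u^j)$ is given
for large $|z|$ by
\[
\frac{\kappa_\pm(z)}{1-z^{-2}}\sum_{V\text{ square-free}}v^{d(V)}\E_{z,V}[\xi_f].
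\]
We extract its coefficient of $u^x$ by moving a small circle out to $|z|=\rho$.
The only possible pole is $u=1/q$. It occurs when $f$ is a square, and
contributes $q^x\E_0[\xi_f]$.

It remains to replace $\kappa_\pm/(1-z^{-2})$ by $K_l$, where $l=x+d(V)$. For odd
$l$, the function $K_l$ is the odd part of $\kappa_+/(1-z^{-2})$. For even $l$,
it is the even part plus the odd function $\kappa_-/(1-z^{-2})$. Since
$\E_{-z,V}[\xi_f]=(-1)^{d(f)}\E_{z,V}[\xi_f]$, the replacement does not change
the coefficient of $z^l$.
\end{proof}

\section{Setup of the proof and initial lemmas}\label{setup}

In this section and the next we allow $k=0$. For a sequence $b=(b_j)$ supported
on $1\le j\le N$, where $N\le n$, let
\[
Z_b=\sum_P\frac{b_{d(P)}\xi_P}{|P|^{1/2}},\qquad
\|b\|^2=\sum_j\frac{|b_j|^2}j,\qquad\|b\|_1=\sum_j\frac{|b_j|}j.
\]
If $V$ is not a square and $d(V)\le n$, then Cauchy--Schwarz and \eqref{weil} give
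\begin{equation}\label{pointwise}
|Z_b(V)|^2\ll\|b\|^2\sum_{j\le N}\frac{\min\{q^j,n^2\}}j
\ll\|b\|^2\min\Big\{\frac nNq^{N/2},\,n^3\Big\},
\end{equation}
where we used $\min\{q^j,n^2\}\le nq^{j/2}$.

Put $c_j=-r^j\cos j\theta$ and $c_j'=-\frac12r^{2j}\cos2j\theta$. For $h\ge1$ let
\[
I_h=(n4^{-h-1},n4^{-h}],\qquad
T_h=\sum_{d(P)\in I_h}\Big(\frac{c_{d(P)}\xi_P}{|P|^{1/2}}
+\frac{c'_{d(P)}\xi_P^2}{|P|}\Big),\qquad\ell_h=2\lceil4(k+1)2^h\rceil.
\]
Let $m_0$ be a sufficiently large constant. For integers
$m_0\le m\le n/\log_qn$, define
\[
N_m=\Big\lceil\frac nm\Big(1+\frac1{\log m}\Big)\Big\rceil,\qquad
\I(m)=\{h:m\le2^h\le\sqrt n\},\qquad W_m=\prod_{h\in\I(m)}E_{\ell_h}(kT_h).
\]
The intervals $I_h$ with $h\in\I(m)$ cover exactly the positive integers up to
$J_m=n4^{-\lceil\log_2m\rceil}$, and $n/(4m^2)<J_m\le n/m^2$. The polynomial
$W_m$ takes positive values and has length $O(n/m)$. It equals $1$ when
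$m>\sqrt n$.

We count the zeros near $\theta$ by $Y_N(D)=\sum_\nu F_N(\theta_\nu-\theta)$,
where
\[
F_N(\phi)=\Big(\frac{\sin(N\phi/2)}{N\sin(\phi/2)}\Big)^2
=\frac1N+\frac2N\sum_{1\le j<N}\Big(1-\frac jN\Big)\cos j\phi.
\]

\begin{lem}\label{majorant}
There is a real sequence $b^{(m)}$ supported on $j\le N_m/4$, with
$b^{(m)}_j\ll1$ and $\|b^{(m)}\|_1\ll\log m$, such that for all $D\in\Hc_n$
\[
-\log|L(\tfrac12+\beta+it,\chi_D)|\le Y_{N_m}(D)\log\Big(1+\frac m{g\beta}\Big)
+\sum_{h\in\I(m)}T_h(D)+Z_{b^{(m)}}(D)+O(m).
\]
\end{lem}

\begin{proof}
Write $N=N_m$, $M=\lfloor N/4\rfloor$ and $r=e^{-\delta}$. Put
$\rho=\min\{r,e^{-1/N}\}$ and
$\Delta=\max\{0,\log\frac1{N\delta}\}\le\log(1+\frac m{g\beta})$. For
$|\phi|\le\pi$ let $y=N|\phi|$. We first show that
\begin{equation}\label{maj1}
\log\Big|\frac{1-\rho e^{i\phi}}{1-re^{i\phi}}\Big|
\le\Delta F_N(\phi)+O\big((1+y)^{-2}\big).
\end{equation}
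We may assume that $\rho<r$. The left side is then at most
\[
\frac12\log\frac{\sinh^2(1/(2N))+\sin^2(\phi/2)}{\sinh^2(\delta/2)+\sin^2(\phi/2)}.
\]
This is $O(y^{-2})$ for $y\ge1$. For $y<1$ it is at most
\[
\min\{\Delta,\log(1/y)\}+O(1)\le(1-y^2)\Delta+y^2\log(1/y)+O(1),
\]
and $F_N(\phi)\ge1-y^2$. This proves \eqref{maj1}.

Next let $e_j=\rho^M/M$ for $|j|\le M$, and $e_j=\rho^{|j|}/|j|$ for $|j|>M$.
Then
\[
-\log|1-\rho e^{i\phi}|=\sum_{1\le j<M}\Big(\frac{\rho^j}j-e_0\Big)\cos j\phi
-\frac{e_0}2+\frac12\sum_{j\in\mathbb Z}e_je^{ij\phi}.
\]
We have $\sum e_j\ll1$. By convexity for $j\ge M$, the second differences of
$(e_j)$ have absolute sum $4(e_M-e_{M+1})\ll N^{-2}$. So the last series is
$O((1+y)^{-2})$. Moreover
\[
(1+y)^{-2}\ll F_M(\phi)+F_M(\phi+\pi/M)+F_M(\phi-\pi/M),
\]
and the right side is a cosine polynomial of degree less than $M$ with
coefficients $O(1/N)$. Since $\rho^j=r^j+O(j/N)$, there are real numbers
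$a_j=r^j+O(j/N)$ such that
\[
-\log|1-re^{i\phi}|\le\Delta F_N(\phi)+\sum_{1\le j<M}\frac{a_j\cos j\phi}j
+O\Big(\frac1N\Big).
\]

We sum this over $\phi=\theta_\nu-\theta$ and apply \eqref{explicit}. The primes
contribute $Z_{b^{(m)}}(D)$ together with the linear terms of the $T_h$, where
$b^{(m)}_j=-a_j\cos j\theta-c_j\one_{j\le J_m}$ for $j<M$. This coefficient is
$O(j/N)$ for $j\le J_m$ and $O(1)$ otherwise, and $M/J_m\ll m$. The squares of
primes contribute the quadratic terms of the $T_h$, up to an error $O(\log m)$.
Higher powers contribute $O(1)$.
\end{proof}

The next lemma takes the place of the large sieve.

\begin{lem}\label{high}
Let $S$ be an integer with $n^{1/3}\le S\le2n/\log_qn$, and let $b$ be supported
on $j\le n/S$. Then
\[
q^{-n}\sum_{D\in\M_n}|Z_b(D)|^{2S}\le\big(CS\|b\|^2\big)^S.
\]
\end{lem}

\begin{proof}
Put $N=\lfloor n/S\rfloor$. Suprema below are over complex $b$ supported on
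$j\le N$ with $\|b\|\le1$. Define
\[
\mu(x,s)=\sup_b\ q^{-x}\sum_{\substack{D\in\M_x\\D\ne\square}}|Z_b(D)|^{2s}.
\]

\emph{Step 1: a recursive inequality.} We claim that there is a constant $C_1$
such that, with $U=\sqrt{C_1S}$,
\begin{equation}\label{recursion}
\mu(x,s)\le n^{C_1}\bigg(U^{2s}+\max_{1\le x'<2sN-x}\ \sup_b\ q^{-(x+x')/2}
\sum_{V\in\Hc_{x'}}\big(|Z_b(V)|+U\big)^{2s}\bigg)
\end{equation}
whenever $1\le s\le S$ and $sN\le x\le n$. An empty maximum is zero.

The mean of $(\Re\,e^{i\phi}Z)^{2s}$ over $\phi$ is at least $|Z|^{2s}/(2s+1)$, so
on the left we need only consider real $b$. We apply Lemma \ref{poisson} to
$\Phi=Z_b^{2s}$. If a functional satisfies
$|\E[e^{\tau Z_b}]|\le\exp(R|\tau|+C|\tau|^2)$, then Cauchy's formula on the
circle $|\tau|=2s/(R+\sqrt{2Cs})$ and Stirling's formula give
\begin{equation}\label{cauchy}
\E[Z_b^{2s}]\ll\sqrt s\,\big(R+\sqrt{2Cs}\big)^{2s}.
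\end{equation}
By \eqref{product}, we may take $R=0$ for $\E_0$.

For $V\ne1$ we use the circle $|z|=1+1/n$, on which $K_l(z)\ll n$. By
\eqref{product} we may take $R=|Z_{b'}(V)|+O(1)$, where $b_j'=b_jz^j$. Since
$\|b'\|^{2s}\le e^{2sN/n}\le e^2$, these terms are accounted for by the maximum
in \eqref{recursion}.

For $V=1$ we move to the circle $|z|=q^{-1/2}(1+1/n)$. There
$q^{-x/2}|z|^{-x}\le1$, $K_x(z)\ll n$ and $\alpha_P\ll|P|^{-1/2}$. We may
therefore take $R\ll\|b\|_1\ll\sqrt{\log n}$, which is acceptable. If $x$ is even,
we cross a pole at $z=1$, which contributes $q^{-x/2}\E_{1,1}[\Phi]$. This
matches the contribution of the squares $D$, which we have to subtract. Indeed,
$\E_{1,1}[\xi_f]=\prod_{P\mid f}(1-|P|^{-1})$. If $f$ has at most $2s$ prime
factors, inclusion--exclusion shows that the number of elements of $\M_{x/2}$
coprime to $f$ is $q^{x/2}\E_{1,1}[\xi_f]+O(4^s)$. So the two contributions
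differ by
\[
\ll q^{-x}4^s\Big(\sum_P\frac{|b_{d(P)}|}{|P|^{1/2}}\Big)^{2s}
\le q^{-x}(8q^N)^s\le8^s.
\]
This proves \eqref{recursion}.

\emph{Step 2: lowering the exponent.} Put $Q=\min\{q^{N/2},n^3\}$, so that
$Q\ge n^{1/5}$. By \eqref{pointwise} there is a constant $C_0$ such that
$|Z_b(V)|\le B:=\sqrt{C_0SQ}$ for all non-square $V$ of degree at most $n$. Let
$p=\lceil20S/\log n\rceil$. If $0\le R\le B$, $s\le S$ and $0\le s'\le s-p$, then
\begin{equation}\label{lowering}
(R+U)^{2s}\le(2U)^{2s}+R^{2s'}(2B)^{2(s-s')}.
\end{equation}
This is clear for $R\le U$. For $R>U$ it suffices to check that
$SU/R\le p\log(2B/R)$. If $R\ge U\log n$, this follows from $2B/R\ge2$. If
$U<R<U\log n$, it follows from $2B/R\ge n^{1/20}$.

\emph{Step 3: descent.} Let $C_2=8\max\{C_0,C_1\}$. We prove by induction on
$x\le n$ that
\begin{equation}\label{induction}
\mu(x,s)\le2n^{C_1}(C_2S)^s\qquad\text{if }0\le s\le S\text{ and }(s+p)N\le x.
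\end{equation}
For $s=0$ the inequality holds for every $x$. Suppose that $s\ge1$, and let $x'$
be as in \eqref{recursion}. Then $1\le x'<(s-p)N<x$. Put
$s'=\max\{0,\lfloor x'/N\rfloor-p\}$. The inequality in \eqref{induction} is
available for $(x',s')$, and $s'\le s-p$. Also
$(s-s'-1)N\le(s+p)N-x'\le x-x'$, whence
\[
Q^{s-s'}\le n^3q^{(x-x')/2}.
\]
By \eqref{lowering}, the term of \eqref{recursion} indexed by $x'$ is at most
\[
(2U)^{2s}+n^3(4C_0S)^{s-s'}\mu(x',s')
\le(2U)^{2s}+2n^{C_1+3}2^{-p}(C_2S)^s.
\]
Now $2^p\ge2n^{C_1+3}$ and $U^{2s}+(2U)^{2s}\le(C_2S)^s$, so \eqref{induction}
follows.

Finally, $\mu(n,S)\le B^{2p}\mu(n,S-p)\le(CS)^S$, because $Q^p=e^{O(S)}$. There
are no squares in $\M_n$, as $n$ is odd.
\end{proof}

For smaller exponents we must keep track of the weight $W_m$. Set
$\Nc=\Mf_k(\beta+1/g,t)$, and note that $\Nc=n^{O(1)}$.

\begin{lem}\label{weighted}
Let $m_0\le m\le n/\log_qn$, and let $s$ be an integer with $m/2\le s\le2m$. Let
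$b$ be real and supported on $j\le(1-1/\log m)n/s$. If $\|b\|\le\sigma$ and
$\|b\|_1\le\sigma\sqrt s$, then
\[
\av{W_mZ_b^{2s}}\le\Nc\,(Cs\sigma^2)^s.
\]
Moreover $\langle W_{m_0}\rangle\ll\Nc$.
\end{lem}

\begin{proof}
If $m>\sqrt n$, then $W_m=1$ and $\Nc\ge C^{-s}$, so Lemma \ref{high} applies.
Suppose that $m\le\sqrt n$, and normalize $\sigma=1$. The polynomial
$\Phi=W_mZ_b^{2s}$ takes non-negative values, so we may extend the average to
$\M_n$ and use Lemma \ref{poisson}. Its length is at most
\[
2n(1-1/\log m)+O(n/m)\le2n-n/\log n.
\]
By Cauchy's formula, $\Phi$ is an integral of the functions
\[
\Psi=\exp\Big(\tau Z_b+k\sum_{h\in\I(m)}\tau_hT_h\Big)
=\prod_{d(P)\le n}\exp(y_P\xi_P+y_P'\xi_P^2).
\]

\emph{The terms $V\ne1$.} Take $|z|=1+1/n$ and $|\tau|=|\tau_h|=n^{-2}$. By
\eqref{product} and \eqref{pointwise} we have $\E_{z,V}[\Psi]\ll1$. Since
$s+\sum_h\ell_h\ll\sqrt n$, it follows that
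$|\E_{z,V}[\Phi]|\le\exp(C\sqrt n\log n)$. Only $V$ of degree less than
$n-n/\log n$ occur. Their total contribution is therefore at most
$q^{-n/(2\log n)}\exp(C\sqrt n\log n)$, which is $o(\Nc)$.

\emph{The remaining terms.} Let $\mathcal T$ be the sum of $\E_0$ and the term
$V=1$, viewed as a linear functional. Put $G(w)=\E_{w/\sqrt q,1}[\Psi]$, a
Laurent polynomial with coefficients $\widehat G(i)$. The moments of this
functional are $\alpha_P(w)=(w^j-w^{-j})|P|^{-1/2}$ and $\gamma_P=1-|P|^{-1}$,
where $j=d(P)$. In particular $G(1)=\E_0[\Psi]$. Since $n$ is odd,
$K_n(w/\sqrt q)=-w^{-1}-w^{-3}-\cdots$ for $|w|>1$. Hence
\begin{equation}\label{tail}
\mathcal T[\Psi]=G(1)-\sum_{\substack{i>n\\i\text{ even}}}\widehat G(i),\qquad
|\mathcal T[\Psi]|\le|G(1)|+n^{-1/2}\|G'\|_{L^2},
\end{equation}
where the norm is taken on the unit circle.

This time we use the representations
\[
Z_b^{2s}=\frac{(2s)!}{2\pi i}\oint_{|\tau|=\sqrt s}
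\frac{e^{\tau Z_b}\,d\tau}{\tau^{2s+1}},\qquad
E_{\ell_h}(y)=e^y-\frac1{2\pi i}\oint_{|\tau_h|=2}
\frac{e^{\tau_hy}\,d\tau_h}{(\tau_h-1)\tau_h^{\ell_h+1}}.
\]
Thus $\tau_h$ is integrated against a unit mass at $1$ plus a measure of total
variation at most $2^{-\ell_h}$ on $|\tau_h|=2$. Fix such $\tau$ and $\tau_h$.
Let $\eta_P=|\tau b_j||P|^{-1/2}$. Let $\varepsilon_P=1$ if $j\in I_h$ for some
$h\in\I(m)$ with $\tau_h\ne1$, and $\varepsilon_P=0$ otherwise. For $|w|=1$, the
factor $G_P(w)$ of $G(w)$ given by \eqref{local} satisfies
$|G_P(w)|\le e^{\omega_P}$, where
\[
\omega_P=\frac{k^2c_j^2/2+kc_j'}{|P|}\one_{j\le J_m}
+C\Big(\frac{\varepsilon_P}{|P|}+\frac1{|P|^{3/2}}
+\frac{\eta_P}{|P|^{1/2}}+\eta_P^2\Big).
\]
For $\eta_P>1$ this follows from $G_P(w)\ll e^{\eta_P}$. For $\eta_P\le1$ it
follows from
\[
G_P(w)=1+\alpha_P(w)y_P+\tfrac12y_P^2+y_P'+O(|P|^{-3/2}+\eta_P^2)
\]
and $|1+a|\le\exp(\Re a+|a|^2/2)$. Here we use that $\alpha_P(w)$ is purely
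imaginary, so that $\alpha_P(w)kc_j|P|^{-1/2}$ has real part zero.

The same two cases show that the derivative in $w$ satisfies
\[
G_P'=\alpha_P'e^{y_P'}\sinh y_P
=\alpha_P'y_PG_P+O\big((|P|^{-3/2}+\eta_P^2)e^{\omega_P}\big).
\]
We have $\sum\eta_P^2\le s$, and so
\[
|G'(w)|\le\Big(\Big|\sum_P\alpha_P'(w)y_P\Big|+O(s)\Big)\prod_Pe^{\omega_P}.
\]
By Parseval's identity, the mean square of $\sum_P\alpha_P'(w)y_P$ is
$\ll\sum_{j\le n}(1+sb_j^2)\ll ns$. Therefore \eqref{tail} gives
$\mathcal T[\Psi]\ll s\prod_Pe^{\omega_P}$.

To evaluate this product, note that
\begin{gather*}
\tfrac12k^2c_j^2+kc_j'
=r^{2j}\Big(\frac{k^2}4+\Big(\frac{k^2}4-\frac k2\Big)\cos2j\theta\Big),\\
\sum_{j\le n}\frac{r^{2j}\cos2j\theta}j
=-\log\Big(\beta+\frac1g+|\sin\theta|\Big)+O(1).
\end{gather*}
The second formula follows by comparison with the infinite series in which $r$
is replaced by $re^{-1/n}$. Truncating at $J_m$ instead of $n$ changes the sum by
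$O(\log m)$. Also $\sum\eta_P|P|^{-1/2}\le\sqrt s\|b\|_1\le s$ and
$\sum_{d(P)\in I_h}|P|^{-1}\ll1$. Thus
\[
|\mathcal T[\Psi]|\le\Nc\,C^{s+\#\{h:\,\tau_h\ne1\}}.
\]
Integrating over $\tau$ and the $\tau_h$, we obtain
\[
|\mathcal T[\Phi]|\le\Nc\,C^s\frac{(2s)!}{s^s}\prod_h(1+C2^{-\ell_h})
\le\Nc\,(Cs)^s.
\]
The same argument with $m=m_0$ and $\tau=0$ bounds $\langle W_{m_0}\rangle$.
\end{proof}

\section{Proof of the upper bounds}\label{upper}

\subsection{A decomposition of the family}

Call $D\in\Hc_n$ \emph{$m$-regular} if
\[
\text{(i) }Y_{N_m}(D)\le m,\qquad\text{(ii) }|Z_{b^{(m)}}(D)|\le m,\qquad
\text{(iii) }|T_h(D)|\le2^h\text{ for all }h\in\I(m).
\]
These conditions do not involve $k$. Let $m(D)$ be the least $m\ge m_0$ for which
they hold.

We check that $m(D)$ exists and is at most
\[
m^*=\Big\lfloor\frac g{\log_qg}\Big(1+\frac{A}{\log g}\Big)\Big\rfloor,
\]
for a large constant $A$. For $m=m^*$ and $N=N_m$ we have $N\sim2\log_qg$ and
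$N\le2\log_qg-A'$, where $A'$ is as large as we please if $A$ is large. Bounding
\eqref{explicit} trivially gives
\[
Y_N(D)-\frac{2g}N\ll\frac{q^{N/2}}{N^2}\ll q^{-A'/2}\frac g{\log^2g}.
\]
On the other hand $m-2g/N\ge m/(1+\log m)\gg g/\log^2g$, so (i) holds. Condition
(ii) holds because $Z_{b^{(m)}}(D)\ll q^{N/8}\le g^{1/4}$, and (iii) is empty.

\begin{lem}\label{key}
For $k\ge0$ and $m_0\le m\le m^*$,
\[
\av{\one_{m(D)=m}\,|L(\tfrac12+\beta+it,\chi_D)|^{-k}}\le\Nc\,B_m^m,\qquad
B_m=\frac C{m\log m}\Big(1+\frac m{g\beta}\Big)^k.
\]
\end{lem}

\begin{proof}
If $D$ is $m$-regular, Lemma \ref{majorant} and \eqref{taylor} give
\[
|L(\tfrac12+\beta+it,\chi_D)|^{-k}\le C^m\Big(1+\frac m{g\beta}\Big)^{km}W_m(D).
\]
Writing $\lambda=\log m$, it is therefore enough to prove that
\begin{equation}\label{goal}
\av{\one_{m(D)=m}W_m}\le\Nc\Big(\frac C{m\lambda}\Big)^m.
\end{equation}
For $m=m_0$ this is the last assertion of Lemma \ref{weighted}. Suppose that
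$m(D)=m>m_0$, so that $D$ is $m$-regular but not $(m-1)$-regular. Put
$N=N_{m-1}$. Since $n/m\gg\lambda$, we have $N\gg\lambda$ and
$N\le(n/m)(1+C_3/\lambda)$ for a constant $C_3$ independent of $m_0$.

Suppose that (i) fails at $m-1$. By \eqref{explicit},
\[
Y_N(D)=\frac{2g}N+Z_b(D)+O(1),\qquad
b_j=-\frac{2j}N\Big(1-\frac jN\Big)\cos j\theta\quad(j<N).
\]
The definition of $N$ then gives $Z_b(D)\ge m/(2\lambda)$. Let $b^{[0]}$ be the
restriction of $b$ to $j\le N/4$. For $1\le i\le\lambda$, let $b^{[i]}$ be its
restriction to those $j>N/4$ with
\[
\frac{i-1}\lambda<1-\frac jN\le\frac i\lambda.
\]
Then either $|Z_{b^{[0]}}(D)|\ge m/(4\lambda)$, or
\begin{equation}\label{edge}
|Z_{b^{[i]}}(D)|\ge\frac m{8\lambda i^2}\qquad\text{for some }1\le i\le\lambda.
\end{equation}
If (ii) fails at $m-1$, then $|Z_{b^{(m-1)}}(D)|>m-1$. If (iii) fails at $m-1$,
it does so for $2^h=m-1$, and the linear part of $T_h(D)$ exceeds $m/2$ in
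absolute value.

Thus, unless \eqref{edge} holds, $|Z_a(D)|\ge m/(4\lambda)$ for one of at most
three fixed real sequences $a$. Each is supported on $j\le N/4$ and has
$\|a\|,\|a\|_1\ll\lambda$. By Lemma \ref{weighted} with $s=2m$, these $D$
contribute at most $\Nc(C\lambda^4/m)^{2m}$ to \eqref{goal}, which is acceptable.

It remains to treat \eqref{edge}. The sequence $b^{[i]}$ has $O(N/\lambda)$
non-zero terms, each of size $O(i/\lambda)$. Hence
$\|b^{[i]}\|,\|b^{[i]}\|_1\ll i\lambda^{-3/2}$. We use the exponent
\[
s_i=\Big\lfloor m\Big(1+\frac{i-C_3-3}\lambda\Big)\Big\rfloor\in[m/2,2m].
\]
This is allowed, because for $j$ in the support of $b^{[i]}$ we have
\[
js_i\le n\Big(1+\frac{C_3}\lambda\Big)\Big(1-\frac{i-1}\lambda\Big)
\Big(1+\frac{i-C_3-3}\lambda\Big)\le ne^{-2/\lambda}\le n\Big(1-\frac1\lambda\Big).
\]
By Lemma \ref{weighted}, the index $i$ contributes to \eqref{goal} at most
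\[
\Nc\Big(\frac{Cmi^2}{\lambda^3}\cdot\frac{\lambda^2i^4}{m^2}\Big)^{s_i}
=\Nc\Big(\frac{Ci^6}{m\lambda}\Big)^{s_i}
\le\Nc\Big(\frac{Ci^{12}e^{-i}}{m\lambda}\Big)^m.
\]
In the last step we used $s_i\ge m+im/\lambda-O(m/\lambda)$ and
$e\le(m\lambda)^{1/\lambda}\le e^2$. Summing over $i$ proves \eqref{goal}.
\end{proof}

The case $k=0$ shows that for all integers $R\ge2$,
\begin{equation}\label{prob}
\av{\one_{m(D)\ge R}}\le\Big(\frac C{R\log R}\Big)^R.
\end{equation}
A zero of order at least $R$ at $1/2+it$ forces $Y_N(D)\ge R$ for all $N$. So
\eqref{prob} also bounds the proportion of $D$ with such a zero, uniformly in
$R$, $g$ and $t$.

\subsection{The range \eqref{range}}\label{sharp}

Here $\Nc\asymp\Mf_k(\beta,t)$, so it suffices to show that
$\sum_{m\le m^*}B_m^m\ll1$. If $k\le1$ and $g\beta\gg1$, this follows from
$B_m\ll1/\log m$.

Let $k>1$ and let $g\beta$ be large. For $m\le g\beta$ we have $B_m\ll1/m$. For
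$m>g\beta$ we have $B_m\ll m^{k-1}/((g\beta)^k\log(g\beta))$. Hence
\begin{equation}\label{m1}
\sum_{m_0\le m\le m_1}B_m^m\ll1,\qquad
m_1=c\big((g\beta)^k\log(g\beta)\big)^{1/(k-1)},
\end{equation}
if $c>0$ is a small constant. Under \eqref{range} with $C_k$ large, we have
$m_1\ge m^*$. This proves the upper bound in Theorem \ref{order}.

\subsection{Smaller shifts}

We now prove Theorem \ref{small}. By Lemma \ref{key}, the moment is at most
$\Nc\max_{m_0\le m\le m^*}(2B_m)^m$.

Suppose first that $\delta=g\beta\le1/2$. Then $\Nc\asymp\Mf_k(1/g,t)$ and
$B_m\ll m^{k-1}\delta^{-k}/\log m$. If $k=1$, then $2B_m>1$ only for
$m\le e^{C/\delta}$, which gives the second bound. If $k<1$, we may assume by
section \ref{sharp} that $\delta$ is small. Put
$m_2=(\delta^k\log(1/\delta))^{-1/(1-k)}$. For $m\le\sqrt{m_2}$ we have
$m\log(2B_m)\le C\sqrt{m_2}\log(1/\delta)\le Cm_2$. For $m>\sqrt{m_2}$ we have
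$B_m\ll(m_2/m)^{1-k}$, and again $m\log(2B_m)\le Cm_2$. This gives the first
bound.

For all $k$ and $\beta$ we have
\[
B_m\le\frac{m^*\log m^*}{m\log m}B_{m^*}
\ll\Big(\frac{m^*}m\Big)^2\Big(1+\frac1{g(\beta\log g)^k}\Big).
\]
Since $(m^*/m)^m\le e^{m^*}$ and $\Nc\le C^{m^*}$, the third bound follows.

\subsection{The range $\beta\ll g^{-2/k}/\log g$}\label{example}

We verify the obstruction mentioned in the introduction. Let $n=q^j$ with $j$
even, and let $D=X^n-X$. Write $\chi$ for the quadratic character of
$\mathbb F_{n^l}$. The Hasse--Davenport relation gives
\[
\sum_{a\in\mathbb F_{n^l}}\chi(a^n-a)=-\sum_{\psi\ne1}(-\mathfrak g_\psi)^l.
\]
Here $\psi$ runs over the additive characters of $\mathbb F_n$, and the
$\mathfrak g_\psi=\pm\sqrt n$ are quadratic Gauss sums. The left side is
$\sum_{d(f)=jl}\Lambda(f)\chi_D(f)$, so $e^{ij\theta_\nu}=\pm1$ for all $\nu$.

Thus $\sum_\nu\cos l\theta_\nu$ is even and $2j$-periodic in $l$. It equals $2g$
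if $2j\mid l$. Otherwise it is at most $\sqrt n$ in absolute value, by
\eqref{explicit} for $1\le l\le j$. Therefore
\[
-\log L(\tfrac12+\beta,\chi_D)
=-\frac gj\log(1-r^{2j})+O\Big(\sqrt n\log\frac1\beta\Big).
\]
We have $1-r^{2j}\le2\beta\log n$ and $|\Hc_n|\le qn^{2g/j}$. So if
$\log(1/\beta)\ll\log g$, this single $D$ gives
\[
\av{L(\tfrac12+\beta,\chi_D)^{-k}}
\ge\Big(\frac c{g^2(\beta\log g)^k}\Big)^{g/j}
\]
for some constant $c>0$.

\section{The asymptotic formula}\label{final}

As in \cite{F}, we derive the asymptotic formula from an upper bound closer to the
critical line. To avoid losing powers of $g$, we use the maximum principle with a
weight.

\begin{proof}[Proof of Theorem \ref{asymp}]
For $|z|<1$ let
\[
F(z)=\av{\Lc(ze^{-i\theta}/\sqrt q,\chi_D)^{-k_1}
\Lc(ze^{i\theta}/\sqrt q,\chi_D)^{-k_2}}
=\sum_{i\ge0}z^i\sum_{f\in\M_i}\frac{a(f)\langle\chi_D(f)\rangle}{|f|^{1/2}}.
\]
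The coefficients $a(f)$ are multiplicative and are bounded in absolute value by
those of $\zeta_q^k$. In particular
$\sum_{f\in\M_i}|a(f)|\ll(i+1)^kq^i$. Let $F_0(z)$ be the series obtained on
replacing $\langle\chi_D(f)\rangle$ by the main term in Lemma \ref{orth}. It is
holomorphic for $|z|<1$, and $F_0(r)=\G_{k_1,k_2}(s)$. We must estimate
$F(r)-F_0(r)$.

Let $\eta>0$ be small, and put $\beta_0=\eta\beta$, $r_0=q^{-\beta_0}$ and
$\ell=\lfloor(1-4\eta)n\rfloor$. Define
\[
H(z)=\beta_0^{-k^2/4}\,(1-z^2e^{-2i\theta})^{k_1(2-k)/4}\,
(1-z^2e^{2i\theta})^{k_2(2-k)/4}.
\]
This function is holomorphic on $|z|\le r_0$, where $|H(z)|\ge n^{-C}$. Also
$|H(r)|\asymp_\eta\Mf_k(\beta,t)$. H\"older's inequality and the upper bound of
section \ref{sharp}, at the shift $\beta_0$, show that $F(z)\ll|H(z)|$ on
$|z|=r_0$. The same bound holds for $F_0$, by H\"older's inequality in each Euler
factor and \eqref{size}.

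Let $R(z)$ be the sum of the terms of degree less than $\ell$ in $F-F_0$. By Lemma
\ref{orth},
\[
R(z)\ll n^{k+1}q^{-\eta n}|z|^\ell\qquad(q^{-1/2}\le|z|\le1).
\]
The function $(F-F_0-R)/(z^\ell H)$ is holomorphic on $|z|\le r_0$ and is
$O(r_0^{-\ell})$ on the boundary. The maximum principle gives
\[
F(r)-F_0(r)\ll|R(r)|+|H(r)|(r/r_0)^\ell
\ll\Mf_k(\beta,t)\,q^{-(2-10\eta)g\beta}.
\]
We take $\eta\le\epsilon/10$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{order}]
If $g\beta$ exceeds a large constant, the lower bound follows from Theorem
\ref{asymp} and \eqref{size}. The identity
$r^{-1}|1-re^{i\phi}|^2=r+r^{-1}-2\cos\phi$ shows that
\begin{equation}\label{mono}
q^{g\beta}|L(\tfrac12+\beta+it,\chi_D)|\quad\text{is increasing in }\beta.
\end{equation}
This extends the lower bound to $g\beta\asymp1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first assertion follows from Theorem \ref{asymp} and \eqref{size}. For the
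second, put $\kappa=k(1-k)/2>0$. By Theorem \ref{order}, the holomorphic functions
\[
f_g(w)=g^\kappa\av{L(\tfrac12+w/g,\chi_D)^{-k}}
\]
are locally uniformly bounded on $\Re w>0$. So a subsequence converges to a
holomorphic function $f$. By \eqref{mono} and the lower bound in Theorem
\ref{order}, we have $f(w)\gg1$ for $0<w\le1$. On the other hand,
$g^\kappa\G_{k/2,k/2}(1/2+w/g)\to Aw^\kappa$ for $w>0$, with a constant $A>0$.
Hence $f(w)-Aw^\kappa$ is not identically zero, and its zeros are isolated. The
formula can hold at $1/2+c/g$ only if $c$ is one of these zeros.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exceptional}]
Put $\beta_0=\beta/2$, and define $m(D)$ and $m_1$ using the shift $\beta_0$. Let
$\mathcal X$ be the set of $D$ such that $m(D)>m_1$ for at least one of the
$n^2$ angles $\theta=2\pi a/n^2$. Since $g\beta\gg\log g$, \eqref{prob} shows that
$\mathcal X$ has the stated density. In particular its density is
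$O_A(n^{-A}q^{-Ag\beta})$ for every $A$.

By Lemma \ref{key} and \eqref{m1},
\[
\av{\one_{D\notin\mathcal X}\,|L(\tfrac12+\beta_0+it,\chi_D)|^{-k}}
\ll\Mf_k(\beta_0,t)
\]
at these angles. The bound extends to all $t$, because the derivative of
$\log|L|$ in $\theta$ is $O(n/\beta)=O(n^2)$.

We now repeat the proof of Theorem \ref{asymp} with this $\beta_0$, with
$\ell=\lfloor2g/3\rfloor$, and with $\one_{D\notin\mathcal X}$ inserted in the
definition of $F$. For $i<\ell$, Lemma \ref{orth} shows that
$\sum_{f\in\M_i}a(f)\chi_D(f)|f|^{-1/2}$ has mean square at most $n^C$. By
Cauchy--Schwarz, removing $\mathcal X$ changes each of the first $\ell$ Taylor
coefficients of $F$ by $O_A(n^{-A}q^{-g\beta})$. Hence
$R(z)\ll q^{-g/2}+n^{-A}q^{-g\beta}$ for $|z|\le1$. The maximum principle gives
the error term $O(|H(r)|q^{-\ell\beta/2})$, which is
$O(\Mf_k(\beta,t)q^{-g\beta/3})$.
\end{proof}

\end{document}
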